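\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\indic}{{\bf 1}}
\newcommand{\Fb}{\overline F}
\newcommand{\cA}{\mathcal A}

\title{Distances in random graphs with infinite mean degrees:\\ a short proof by Bayes' rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the configuration model on $N$ nodes with i.i.d.\ degrees that obey a power law with exponent $\tau\in(1,2)$, up to a slowly varying factor. Van der Hofstad, Hooghiemstra and Znamenski proved that the distance between two given nodes has a limit law supported on $\{2,3\}$, with positive mass on both points.

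We give a short proof that needs no limit theorem for the largest degrees or for their sum. It applies Bayes' rule to one degree while all others are held fixed, and its only analytic input is Karamata's theorem. The same computation gives an explicit formula for the limit law. We also recover the accompanying theorem on degrees conditioned to be less than $N^\alpha$.
\end{abstract}

\noindent\textit{AMS 2020 Subject classifications: Primary 05C80, Secondary 60C05, 60G70.}

\section{Introduction}

Many large networks combine short distances with very uneven degrees. The configuration model with i.i.d.\ power law degrees is a standard setting in which to ask how the second feature produces the first. The effect is strongest when the mean degree is infinite. In that regime, van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ04} showed that two typical nodes are at distance $2$ or $3$.

Their proof first describes the nodes of largest degree by extreme value theory, and then locates the neighbors of a typical node among them. Here we start from a neighbor and ask how large its degree is likely to be. This is a question about a single random variable, and its answer contains the whole theorem.

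Sections \ref{sec-mod} and \ref{sec-res} give the model and the results. Section \ref{sec-heur} explains the idea, and Section \ref{sec-rel} compares it with earlier arguments.

\subsection{The model}\label{sec-mod}

Let $D,D_1,\ldots,D_N$ be i.i.d.\ positive integers, with $f_j=\prob(D=j)$ and distribution function $F$. Give node $j$ exactly $D_j$ stubs. If the total is odd, give node $N$ one extra stub, which we do not count in $D_N$. A uniformly random perfect matching of the stubs defines the edges. It can be generated by repeatedly taking any free stub and pairing it with a uniformly chosen other free stub.

We assume that
\begin{equation}\label{tail}
\Fb(x):=1-F(x)=x^{-\sigma}L(x),\qquad \sigma:=\tau-1\in(0,1),
\end{equation}
where $L$ is slowly varying at infinity. Equivalently, $\Fb(cx)/\Fb(x)\to c^{-\sigma}$ as $x\to\infty$, for each $c>0$. Positivity of the degrees is also used in \cite{HHZ04}, through the bound $\sum_jD_j\ge N$. It cannot be dropped, since otherwise node $1$ is isolated with probability $f_0>0$.

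We quote two textbook consequences of (\ref{tail}), see \cite[Propositions 1.5.8 and 1.3.6]{BGT87}. The first is Karamata's theorem,
\begin{equation}\label{karamata}
\expec[\min(D,x)]=\int_0^x\Fb(t)\,dt\sim\frac{x\Fb(x)}{1-\sigma},\qquad x\to\infty.
\end{equation}
The second, needed only for conditioned degrees, is that $L(x)=x^{o(1)}$.

\subsection{Main results}\label{sec-res}

Let $H_N$ be the graph distance between nodes $1$ and $2$, with $H_N=\infty$ if no path joins them. To describe its limit, let $(\kappa_n)_{n\ge1}$ be the Markov chain that starts at $\kappa_1=1$ and, at time $n$, moves up by one with probability $\sigma\kappa_n/n$ and otherwise stays where it is. For integers $a,b\ge1$ put
\begin{equation}\label{defq}
q(a,b)=\expec\Bigg[\prod_{j=0}^{b-1}\frac{\sigma\kappa_a+j}{a+j}\Bigg].
\end{equation}
The first result is the main theorem of \cite{HHZ04}, with the value of the limit added.

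\begin{theorem}\label{thm-uncond}
Under (\ref{tail}), as $N\to\infty$,
\[
\prob(H_N=2)\to p\qquad\text{and}\qquad\prob(H_N=3)\to1-p,
\]
where $0<p<1$. Explicitly,
\begin{equation}\label{defp}
p=1-\sum_{a,b\ge1}f_af_b\,q(a,b).
\end{equation}
\end{theorem}

The second result is \cite[Theorem 1.2]{HHZ04}.

\begin{theorem}\label{thm-cond}
Assume (\ref{tail}), and replace the degrees by i.i.d.\ variables $D^{(N)}_1,\ldots,D^{(N)}_N$ having the law of $D$ given $D<N^\alpha$.
\begin{enumerate}
\item[{\rm(i)}] For $1/\tau<\alpha<1/(\tau-1)$, we have $\prob(H_N=3)\to1$.
\item[{\rm(ii)}] For $\alpha>1/(\tau-1)$, the conclusion of Theorem \ref{thm-uncond} holds, with the same $p$.
\end{enumerate}
\end{theorem}

\subsection{Heuristics}\label{sec-heur}

The neighbors of nodes $1$ and $2$ are essentially a sample of nodes, drawn with probabilities proportional to their degrees. Suppose that a node $v$ has been drawn $r\ge1$ times in $n$ draws. Reveal all degrees except $D_v$, and call their sum $\ell$. What remains unknown is the share $w=D_v/(D_v+\ell)$ of the stubs that $v$ owns.

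For large $\ell$, regular variation says that the prior law of this share, away from $0$, looks like a multiple of $w^{-\sigma-1}(1-w)^{\sigma-1}\,dw$. Only the multiple depends on $\ell$. The likelihood of the sample is a multiple of $w^r(1-w)^{n-r}$. Both multiples cancel in Bayes' rule, which leaves a beta distribution. So all we need to know about $\ell$ is that it is large, and this is automatic because every degree is at least $1$.

A beta variable is positive. Hence a neighbor of node $1$ and a neighbor of node $2$ each own a positive fraction of the stubs, and they are equal or adjacent. This gives $H_N\le3$. The mean of the beta variable is the chance that the next draw is $v$ again. This determines the chance of a common neighbor, which is $p$.

\subsection{Related work}\label{sec-rel}

The proof in \cite{HHZ04} uses the joint limit of the $k$ largest degrees and the stable limit of the total degree. It chooses $k$ so that the corresponding giant nodes carry nearly all stubs, obtains a limit for each $k$ by inclusion-exclusion and continuous mapping, and then lets $k$ grow. The journal version \cite{EHHZ05}, with van den Esker, contains further results on conditioned degrees. Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10} describe the neighbors of a typical node as a multinomial sample from a Poisson--Dirichlet distribution; see also \cite[Chapter 7]{Hof24}. This gives a transparent picture of $p$, but it rests on the joint convergence of all ranked degrees and their sum. The proof below uses none of these limit theorems, and has no normalizing sequence and no set of giant nodes. We keep from these works the view of the neighbors as a sample, and the estimate showing that two large nodes are adjacent.

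The limit laws that we meet are well known. The beta law of a size-biased pick from the normalized jumps of a stable subordinator appears in Perman, Pitman and Yor \cite{PPY92}. The limit of (\ref{predict}) below is the seating rule of Pitman's Chinese restaurant process with parameters $(\sigma,0)$ \cite{Pit95}, and $\kappa_n$ is its number of tables. Convergence of samples from heavy-tailed i.i.d.\ weights to this partition was proved by Schweinsberg \cite{Sch03} for asymptotically pure power tails. Huillet and M\"ohle \cite[Theorem 1(v)]{HM21} proved it under (\ref{tail}), using Laplace transforms and Abelian and Tauberian arguments. Beta asymptotics of the kind (\ref{prior}) occur in \cite{Sch03}, and integrating out the remaining weights is a standard device in size-biased sampling \cite[Section 2]{PT15}.

We do not use these results. Our shortcut is to take the ratio in Bayes' rule \emph{before} integrating out the remaining degrees, so that their distribution never has to be analyzed.

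\subsection{Organization of the paper}

Section \ref{sec-uncond} contains the Bayes computation and the proof of Theorem \ref{thm-uncond}. Section \ref{sec-cond} treats Theorem \ref{thm-cond}, and Section \ref{sec-concl} comments on the value of $p$. Two elementary lemmas, one on the random matching and one on conditioned degrees, are proved in the appendix.

\section{Proof of Theorem \ref{thm-uncond}}\label{sec-uncond}

Put $S=D_3+\cdots+D_N$, so that $S\ge N-2$. Given the degrees, let $X_1,X_2,\ldots$ be i.i.d.\ nodes with
\begin{equation}\label{sample}
\prob(X_i=v\mid D_1,\ldots,D_N)=D_v/S,\qquad 3\le v\le N.
\end{equation}
The sample and $D_3,\ldots,D_N$ are jointly independent of $(D_1,D_2)$. Recall that the ${\rm Beta}(s,t)$ distribution has density proportional to $w^{s-1}(1-w)^{t-1}$ on $(0,1)$, and mean $s/(s+t)$.

\begin{lemma}\label{lem-bayes}
Fix integers $1\le r\le n$ and a continuous function $g$ on $[0,1]$. Let $B$ have the ${\rm Beta}(r-\sigma,\,n-r+\sigma)$ distribution. Then, as $N\to\infty$,
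\[
\expec\big[g(D_v/S)\mid X_1=x_1,\ldots,X_n=x_n\big]\to\expec[g(B)],
\]
uniformly over all lists $x_1,\ldots,x_n\in\{3,\ldots,N\}$ and nodes $v$ that occur exactly $r$ times in the list.
\end{lemma}

\noindent{\bf Proof.}
Let $W_\ell=D/(D+\ell)$ and $\nu(dw)=\sigma w^{-\sigma-1}(1-w)^{\sigma-1}\,dw$. We first show that, for continuous $h$ on $[0,1]$ with $|h(w)|\le Cw$,
\begin{equation}\label{prior}
\lim_{\ell\to\infty}\frac{\expec[h(W_\ell)]}{\Fb(\ell)}=\int_0^1h\,d\nu.
\end{equation}
For $0<w<1$, regular variation gives
\[
\frac{\prob(W_\ell>w)}{\Fb(\ell)}=\frac{\Fb\big(\ell w/(1-w)\big)}{\Fb(\ell)}\to\Big(\frac{1-w}{w}\Big)^{\sigma}=\nu\big((w,1]\big).
\]
This is weak convergence of finite measures on $(\eps,1]$, for each $\eps\in(0,1)$. So (\ref{prior}) holds when both sides are restricted to that interval. By (\ref{karamata}), the part omitted on the left is at most
\[
\frac{C\,\expec[\min(D,\eps\ell)]}{\ell\,\Fb(\ell)}\to\frac{C\eps^{1-\sigma}}{1-\sigma}
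\]
in absolute value. Letting $\eps\downarrow0$ proves (\ref{prior}).

Now condition on all degrees other than $D_v$. This fixes $\ell=S-D_v$, and $D_v/S$ has the law of $W_\ell$. Given $D_v$ as well, the event $\{X_1=x_1,\ldots,X_n=x_n\}$ has probability
\[
\prod_{i=1}^n\frac{D_{x_i}}{S}=\Big(\frac{D_v}{S}\Big)^{r}\Big(1-\frac{D_v}{S}\Big)^{n-r}\prod_{i:\,x_i\ne v}\frac{D_{x_i}}{\ell}.
\]
The last product does not involve $D_v$. Bayes' rule therefore gives
\[
\expec\big[g(D_v/S)\mid X_1=x_1,\ldots,X_n=x_n,\ (D_u)_{u\ne v}\big]
=\frac{\expec\big[g(W_\ell)\,W_\ell^r(1-W_\ell)^{n-r}\big]}{\expec\big[W_\ell^r(1-W_\ell)^{n-r}\big]},
\]
where $\ell$ is a constant in the expectations on the right. Since $r\ge1$, (\ref{prior}) applies to the numerator and the denominator, and the ratio tends to $\expec[g(B)]$ as $\ell\to\infty$. As $\ell\ge N-3$ always, the ratio differs from $\expec[g(B)]$ by at most a deterministic $o(1)$. Averaging over $(D_u)_{u\ne v}$ finishes the proof.
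\qed

\medskip
The next lemma connects the sample to the graph. Define the event
\[
\cA_{a,b}=\big\{\{X_1,\ldots,X_a\}\cap\{X_{a+1},\ldots,X_{a+b}\}=\emptyset\big\}.
\]

\begin{lemma}\label{lem-graph}
Let the degrees be i.i.d.\ positive integers with any law, possibly depending on $N$, and suppose that $D_{X_1}/\sqrt S\to\infty$ in probability. Fix $a,b$ with $\prob(D_1=a,D_2=b)>0$ for large $N$. Then
\begin{align*}
\prob(H_N=2\mid D_1=a,D_2=b)&=1-\prob(\cA_{a,b})+o(1),\\
\prob(H_N=3\mid D_1=a,D_2=b)&=\prob(\cA_{a,b})+o(1).
\end{align*}
\end{lemma}

Its proof, a direct coupling that uses no tail assumption, is in Appendix \ref{app-graph}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-uncond}.}
By Lemma \ref{lem-bayes} with $r=n=1$, the share $D_{X_1}/S$ converges in distribution to a ${\rm Beta}(1-\sigma,\sigma)$ variable, which is almost surely positive. Since $S\ge N-2$, it follows that $D_{X_1}/\sqrt S\to\infty$ in probability. By Lemma \ref{lem-graph} and dominated convergence in $(a,b)$, both limits in the theorem follow once we show that $\prob(\cA_{a,b})\to q(a,b)$.

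Take $g(w)=w$ in Lemma \ref{lem-bayes}. For a node $v$ that occurs $r\ge1$ times among $X_1,\ldots,X_n$, we get
\begin{equation}\label{predict}
\prob(X_{n+1}=v\mid X_1,\ldots,X_n)=\frac{r-\sigma}{n}+o(1),
\end{equation}
uniformly in the conditioning. Let $V_a=\{X_1,\ldots,X_a\}$ and $K_a=|V_a|$, and fix $j\ge0$. On the event that $X_{a+1},\ldots,X_{a+j}\notin V_a$, the nodes of $V_a$ occur $a$ times in total among the first $a+j$ draws. Summing (\ref{predict}) over $v\in V_a$ shows that, on this event,
\begin{equation}\label{avoid}
\prob(X_{a+j+1}\notin V_a\mid X_1,\ldots,X_{a+j})=1-\frac{a-\sigma K_a}{a+j}+o(1)=\frac{\sigma K_a+j}{a+j}+o(1).
\end{equation}
For $j=0$, this says that $K_{a+1}=K_a+1$ with conditional probability $\sigma K_a/a+o(1)$. By induction on $a$, $K_a$ converges in distribution to $\kappa_a$. Multiplying (\ref{avoid}) over $j=0,\ldots,b-1$ now gives
\[
\prob(\cA_{a,b})=\expec\Bigg[\prod_{j=0}^{b-1}\frac{\sigma K_a+j}{a+j}\Bigg]+o(1)\to q(a,b).
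\]

Finally, $1\le\kappa_a\le a$. So each factor in (\ref{defq}) lies in $(0,1)$, and the first is at most $\sigma$. Hence $0<q(a,b)\le\sigma$, and $0<1-\sigma\le p<1$.
\qed

\section{Proof of Theorem \ref{thm-cond}}\label{sec-cond}

Define $S$ and $X_1,X_2,\ldots$ as in (\ref{sample}), now from the conditioned degrees.

\begin{lemma}\label{lem-cond}
If $1/\tau<\alpha<1/(\tau-1)$, then $\prob(X_1=X_2)\to0$, and $D^{(N)}_{X_1}/\sqrt S\to\infty$ in probability.
\end{lemma}

This follows from the first two moments of $S$, see Appendix \ref{app-cond}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-cond}.}
In case (i), exchangeability of the sample and Lemma \ref{lem-cond} give
\[
1-\prob(\cA_{a,b})\le ab\,\prob(X_1=X_2)\to0.
\]
By Lemma \ref{lem-graph}, the conditional probability that $H_N=3$, given that nodes $1$ and $2$ have degrees $a$ and $b$, tends to $1$ whenever $f_af_b>0$. Since $\prob(D_1^{(N)}=a)\to f_a$, Fatou's lemma yields $\prob(H_N=3)\to1$.

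In case (ii), the model is that of Theorem \ref{thm-uncond} conditioned on $\{\max_jD_j<N^\alpha\}$. The complement of this event has probability at most $N\Fb(N^\alpha/2)=N^{1-\alpha\sigma+o(1)}\to0$, so the conditioning does not change the limits.
\qed

\section{Conclusions}\label{sec-concl}

Formula (\ref{defp}) answers the question in \cite[Section 4]{HHZ04} about the exact value of $p$, since each $q(a,b)$ is a polynomial in $\sigma$ that is found in finitely many steps. For instance, $q(1,1)=\sigma$ and $q(2,1)=\sigma(1+\sigma)/2$.

The formula also shows that $p$ depends on $F$ and not only on $\tau$. On the one hand, $1-\sigma\le p\le1-\sigma f_1^2$, so $p$ is close to $1-\sigma$ when $f_1$ is close to $1$. On the other hand, $\expec[\kappa_{n+1}]=(1+\sigma/n)\expec[\kappa_n]$, so that $q(a,b)\le\sigma\expec[\kappa_a]/a\le\sigma(1+\sigma)/2$ for $a\ge2$. Thus $p\ge1-\sigma(1+\sigma)/2>1-\sigma$ when $f_1=0$.

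\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem-graph}}\label{app-graph}

Put $n=a+b$ and take $N\ge n+2$. Condition on all degrees, with $D_1=a$ and $D_2=b$. Let $T$ be the set of the $S$ stubs of nodes $3,\ldots,N$, without the possible extra stub. The total number of stubs is some $L_N\le S+n+1$.

Let $Y$ list the partners of the $n$ stubs of nodes $1$ and $2$, starting with those of node $1$. Let $Z$ be uniform on $T^n$. We may take $X_1,\ldots,X_n$ to be the owners of the entries of $Z$. For each $t\in T^n$ with distinct entries, both
\[
\prob(Y=t)=\prod_{j=1}^n\frac1{L_N-2j+1}\qquad\text{and}\qquad\prob(Z=t)=\frac1{S^n}
\]
are at least $(S+n)^{-n}$. There are at least $(S-n)^n$ such $t$. Hence $Y$ and $Z$ can be coupled so that
\[
\prob(Y\ne Z)\le1-\Big(\frac{S-n}{S+n}\Big)^n\le\frac{2n^2}{S}.
\]
Given $(Y,Z)$, complete the graph by matching the remaining stubs uniformly.

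Suppose that $Y=Z$. Then node $1$ has neighbors $X_1,\ldots,X_a$, node $2$ has neighbors $X_{a+1},\ldots,X_n$, and the two nodes are not adjacent. If $\cA_{a,b}$ fails, then $H_N=2$. If $\cA_{a,b}$ holds, then $H_N\ge3$, with equality whenever the distinct nodes $u=X_1$ and $v=X_n$ are adjacent.

In the latter case, at most $S$ stubs are still free. At least $(D_u-n)_+$ of them belong to $u$, and at least $(D_v-n)_+$ to $v$. Pair the free stubs of $u$ one at a time, until $v$ is hit or none are left. Each step hits $v$ with conditional probability at least $(D_v-n)_+/S$, and uses at most two stubs of $u$. So $u$ and $v$ fail to be adjacent with probability at most $\exp\{-(D_u-n)_+(D_v-n)_+/(2S)\}$.

Averaging over $D_3,\ldots,D_N$, we see that both error terms in the lemma are bounded by
\[
\frac{2n^2}{N-2}+\expec\bigg[\exp\bigg\{-\frac12\cdot\frac{(D_{X_1}-n)_+}{\sqrt S}\cdot\frac{(D_{X_n}-n)_+}{\sqrt S}\bigg\}\bigg].
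\]
The two random ratios have the same law, and tend to infinity in probability by assumption. The bound therefore tends to $0$.
\qed

\subsection{Proof of Lemma \ref{lem-cond}}\label{app-cond}

Regular variation implies $\prob(D\ge x)\sim\Fb(x)$. So by (\ref{karamata}),
\[
m(x):=\expec[D\,\indic\{D<x\}]=\expec[\min(D,x)]-x\,\prob(D\ge x)\sim\frac{\sigma}{1-\sigma}\,x\Fb(x).
\]
With $M=N^\alpha$, it follows that
\[
s:=\expec[S]=\frac{(N-2)\,m(M)}{\prob(D<M)}=N^{1+\alpha(2-\tau)+o(1)}.
\]
The assumption $\alpha<1/(\tau-1)$ gives $M/s\to0$, and the assumption $\alpha>1/\tau$ gives $M/\sqrt s\to\infty$. All degrees are less than $M$, so ${\rm Var}(S)\le Ms=o(s^2)$. Hence $S/s\to1$ in probability, and
\[
\prob(X_1=X_2)=\expec\bigg[\sum_{v=3}^N\big(D_v^{(N)}/S\big)^2\bigg]\le\expec[\min(1,M/S)]\to0.
\]
Next, for each $\eps\in(0,1)$,
\begin{align*}
\prob\big(D^{(N)}_{X_1}<\eps M\big)
&\le\prob(S<s/2)+\frac2s\,\expec\bigg[\sum_{v=3}^ND_v^{(N)}\indic\{D_v^{(N)}<\eps M\}\bigg]\\
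&=o(1)+\frac{2m(\eps M)}{m(M)}\to2\eps^{1-\sigma}.
\end{align*}
Since $\eps$ is arbitrary and $M/\sqrt S\to\infty$ in probability, also $D^{(N)}_{X_1}/\sqrt S\to\infty$ in probability.
\qed

\end{document}
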